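\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\AQ}{\mathcal{A}_Q(\R^n)}
\newcommand{\dirac}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A maximum principle for singularities of $Q$-maps]{Minkowski bounds and rectifiability for singularities of harmonic $Q$-valued maps via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

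\begin{abstract}
We give a short proof of the theorem of De Lellis, Marchese, Spadaro and Valtorta on Dirichlet minimizing $Q$-valued maps of $m$ variables: the singular points of multiplicity $Q$ have locally finite upper $(m-2)$-dimensional Minkowski content, and the singular set is countably $(m-2)$-rectifiable. Both statements come from one packing estimate, which we prove by examining a maximum point of a weighted sum of Gaussians. No Reifenberg-type theorem, rectifiability criterion for Jones' numbers or inductive covering is needed.
\end{abstract}

\maketitle

\section{Introduction}

Almgren's theory of $Q$-valued maps \cite{Alm} is the first order model for an area minimizing current near a branch point. One of its cornerstones is that minimizers of the Dirichlet energy are regular outside a closed set of codimension at least two. The finer structure of this set has been studied by two methods. Krummel and Wickramasekera \cite{KW1,KW2}, building on the work of Simon \cite{Sim}, proved its rectifiability by an asymptotic analysis which also gives the uniqueness of tangent maps at almost every singular point. De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV} proved rectifiability together with a Minkowski bound for the points of highest multiplicity, by the method of Naber and Valtorta \cite{NV}. They estimate Jones' numbers by the drop of the frequency function, and then combine a quantitative analysis of spines, three nested inductive coverings, the discrete Reifenberg theorem of \cite{NV} and the rectifiability criterion of Azzam and Tolsa \cite{AT}.

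Parts of the second method have since been revisited. The Reifenberg-type theorems were reproved and extended in \cite{Mis,ENV}; see \cite{DV} for a current account. De Lellis and Fleschler \cite{DF} showed that the coverings can be skipped if one only wants rectifiability. Their argument still relies on the criterion of \cite{AT}, and it does not give finiteness of the measure. For critical sets of single-valued harmonic functions, measure bounds with nearly sharp and then sharp dependence on the frequency were recently found by other means \cite{SZ,FGJW}. The proof of the sharp bound extends the function holomorphically, which is not possible at a branch point.

In this note we prove the full theorem of \cite{DMSV} using only the basic facts of Almgren's theory and textbook measure theory.

\medskip

Our notation is that of \cite{DS}, and $m\geq 2$ throughout. The elements of $\AQ$ are the sums $\sum_{i=1}^Q\dirac{P_i}$ of $Q$ Dirac masses in $\R^n$. For a map $u=\sum_i\dirac{u_i}$ in $W^{1,2}(\Omega,\AQ)$, with $\Omega\subset\R^m$ open, we write $|u|^2=\sum_i|u_i|^2$ and $|Du|^2=\sum_i|Du_i|^2$. We call $u$ a \emph{minimizer} if it minimizes $\int|Du|^2$ for its own boundary values. A point is \emph{regular} if, in a neighborhood of it, the $u_i$ can be chosen harmonic, with any two of them either identical or nowhere equal. The remaining points form the singular set $\Sigma_u$, and
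\[
\Delta_Q:=\{x\in\Sigma_u:\ u(x)=Q\dirac{P}\text{ for some }P\in\R^n\}.
\]
We denote by $B_r(E)$ the set of points at distance less than $r$ from $E$. A set is \emph{countably $k$-rectifiable} if $\cH^k$-almost all of it lies in countably many $k$-dimensional $C^1$ submanifolds or, equivalently \cite[3.2.29]{Fed}, in countably many Lipschitz images of subsets of $\R^k$.

\begin{theorem}[{\cite[Theorem 1.2]{DMSV}}]\label{t:main}
If $u:\Omega\to\AQ$ is a minimizer, then $\Delta_Q$ is countably $(m-2)$-rectifiable. For every compact $K\subset\Omega$ we have $\cH^{m-2}(\Delta_Q\cap K)<\infty$ and
\begin{equation}\label{e:main}
|B_r(\Delta_Q)\cap K|\leq C(K,u)\,r^2\qquad\text{for all }0<r<1.
\end{equation}
\end{theorem}

As in \cite{DMSV}, the local constant depends only on $m,n,Q$ and a bound for the frequency (see Remark \ref{r:uniform}), and the statement for the whole singular set follows.

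\begin{theorem}[\cite{DMSV,KW2}]\label{t:all}
For every minimizer $u$, the set $\Sigma_u$ is countably $(m-2)$-rectifiable.
\end{theorem}

\section{Main steps and plan of the paper}

\subsection{Preliminaries}
We use the following results of Almgren, in the form given in \cite{DS}. Here $\eta\circ u:=\frac1Q\sum_iu_i$.
\begin{itemize}
\item[(A1)] \cite[Theorem 3.9]{DS} There is $\gamma(m,Q)>0$ such that every minimizer on $B_1$ satisfies $[u]_{C^{0,\gamma}(\overline B_t)}\leq C(m,n,Q,t)\|Du\|_{L^2(B_1)}$ for $0<t<1$.
\item[(A2)] \cite[Proposition 3.20]{DS} An $L^2$ limit of minimizers with equibounded energies is a minimizer on every relatively compact open subset of the domain.
\item[(A3)] \cite[Lemma 3.23]{DS} If $u$ is a minimizer, then $\eta\circ u$ is harmonic and $\sum_i\dirac{u_i-\eta\circ u}$ is a minimizer.
\item[(A4)] \cite[Proposition 3.22]{DS} If $u$ is a minimizer on a connected open set, $\eta\circ u\equiv0$ and $u\not\equiv Q\dirac0$, then $\{u=Q\dirac0\}$ has Hausdorff dimension at most $m-2$.
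\end{itemize}
The only other input about minimizers is the set of first variation identities \eqref{e:variations} below.

We first dispose of Theorem \ref{t:all}, by the same induction as in \cite{DMSV}.

\begin{proof}[Proof of Theorem \ref{t:all}]
For $Q=1$ the set $\Sigma_u$ is empty. Let $Q>1$ and $x\in\Sigma_u\setminus\Delta_Q$. By continuity, on a ball $B$ around $x$ we can write $u=u'+u''$, where $u'$ and $u''$ have fewer than $Q$ values, lying in two disjoint open subsets of $\R^n$. The energy is additive, so both maps are minimizers, and $\Sigma_u\cap B\subset\Sigma_{u'}\cup\Sigma_{u''}$. Countably many such balls cover $\Sigma_u\setminus\Delta_Q$. The claim follows from the inductive hypothesis and Theorem \ref{t:main}.
\end{proof}

\subsection{Frequency function and main statements}
We work with Almgren's original frequency:
\[
D(x,r):=\int_{B_r(x)}|Du|^2,\qquad H(x,r):=\int_{\partial B_r(x)}|u|^2,\qquad I(x,r):=\frac{rD(x,r)}{H(x,r)}.
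\]

\begin{assumption}\label{a:u}
The map $u$ is a minimizer on a connected open set containing $\overline B_{16}$, with $\eta\circ u\equiv0$, $u\not\equiv Q\dirac0$ and $I(0,16)\leq\Lambda$. We set $Z:=\{x\in\overline B_1:u(x)=Q\dirac0\}$.
\end{assumption}

The set $Z$ is compact and contains $\Delta_Q\cap\overline B_1$. By (A4) the function $H$ is positive, so $I$ is well defined. It is nondecreasing in $r$, and we measure its growth near the scale $r$ by the \emph{pinching}
\begin{equation}\label{e:W}
W(x,r):=\int_0^3\min\Big\{\frac tr,\frac rt\Big\}\,\partial_tI(x,t)\,dt\qquad(x\in\overline B_1,\ 0<r\leq1).
\end{equation}
All that we need to know about $Z$ is expressed by the next definition.

\begin{definition}\label{d:gauge}
Let $k\in\{0,\dots,m-1\}$, $p\geq0$ and $E\subset\R^m$. A \emph{$(k,p)$-gauge for $E$ up to scale $R$} is a continuous function $w:E\times(0,R]\to[0,\infty)$, with $\lim_{r\downarrow0}w(x,r)=0$ for each $x$, which has the following property. For every $y\in E$ and $r\in(0,R]$ there is an affine $k$-plane $L_{y,r}$ such that
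\begin{equation}\label{e:gauge}
\dist(x,L_{y,r})^2\leq r^2\Big(1+\frac{|x-y|}{r}\Big)^{p}w(x,r)\qquad\text{for all }x\in E.
\end{equation}
Given a gauge, we set $J(x,r):=\int_0^rw(x,t)\,\frac{dt}t$.
\end{definition}

The proof of Theorem \ref{t:main} consists of three statements. Only the first involves $Q$-valued maps.

\begin{theorem}\label{t:gauge}
Under Assumption \ref{a:u} there are $p=p(m,\Lambda)$ and $C=C(m,n,Q,\Lambda)$ such that $CW$ is an $(m-2,p)$-gauge for $Z$ up to scale $1$, and $\int_0^1W(x,r)\frac{dr}r\leq C$ for all $x\in Z$.
\end{theorem}

\begin{theorem}\label{t:packing}
Let $E\subset\overline B_R(a)$ have a $(k,p)$-gauge up to scale $R$ with $J(\cdot,R)\leq M$ on $E$. If the balls $B_{r_i}(x_i)$ are pairwise disjoint, with $x_i\in E$ and $0<r_i\leq R$, then
\[
\sum_ir_i^k\leq C(m,p,M)\,R^k.
\]
\end{theorem}

\begin{theorem}\label{t:rect}
A compact set $E$ as in Theorem \ref{t:packing} is countably $k$-rectifiable.
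\end{theorem}

Call a set \emph{$s$-separated} if its points are at mutual distance at least $s$, and let $N(E,s)$ be the largest cardinality of an $s$-separated subset of $E$. Note that $N(E,s)$ balls of radius $s$ cover $E$. For balls of equal radii, Theorem \ref{t:packing} gives
\begin{equation}\label{e:count}
s^kN(E,s)\leq C(m,p,M)R^k\quad\text{for }0<s\leq R,\qquad\text{and so}\quad\cH^k(E)\leq C(m,p,M)R^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that Assumption \ref{a:u} holds. By the three theorems, $Z$ is countably $(m-2)$-rectifiable, $\cH^{m-2}(Z)\leq C$, and $Z$ is covered by $Cr^{2-m}$ balls of radius $r$ for each $r\leq1$. The doubled balls cover $B_r(Z)$. Hence
\begin{equation}\label{e:local}
|B_r(\Delta_Q)\cap B_{1/2}|\leq C(m,n,Q,\Lambda)\,r^2
\end{equation}
for $r\leq\frac12$. For larger $r$ this inequality is trivial.

In general we may assume $\eta\circ u\equiv0$ by (A3), since subtracting a harmonic function does not change $\Delta_Q$. Let $\overline B_{16s}(a)\subset\Omega$. Either $u\equiv Q\dirac0$ on the component of $\Omega$ containing $a$, which is then free of singular points, or a translated and rescaled copy of $u$ on that component satisfies Assumption \ref{a:u} with $\Lambda=I(a,16s)$. Countably many of the balls $B_{s/2}(a)$ cover $\Omega$, and finitely many cover $K$. This gives the rectifiability, the finiteness of the measure, and \eqref{e:main} for small $r$. The remaining values of $r$ are handled by $|K|<\infty$.
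\end{proof}

\begin{remark}\label{r:uniform}
The uniform estimate \cite[Theorem 2.5]{DMSV} assumes a bound on a smoothed frequency, which equals the average of $I(0,t)$ over $32\leq t\leq64$ with weight $H(0,t)/t$. This average is at least $I(0,16)$, so \eqref{e:local} contains that estimate.
\end{remark}

\subsection{Gaussian densities and pinching}
We describe the idea behind Theorem \ref{t:packing}. Given a finite measure $\sigma$ on $E$, consider its Gaussian density
\[
r^{-k}\int e^{-|x-z|^2/2r^2}\,d\sigma(x).
\]
We want to bound it at $r=1$ by its values at small scales. Let $\mu$ be the probability measure proportional to $e^{-|x-z|^2/2r^2}\sigma$, written in the variable $(x-z)/r$. The derivative of the logarithm of the density with respect to $\log r$ is $\lambda_1+\dots+\lambda_m-k$, where the $\lambda_j$ are the eigenvalues of the second moment matrix of $\mu$. At a maximum point in $z$, every $\lambda_j$ is at most $1$. So the derivative can be positive only because of the $m-k$ smallest eigenvalues, which measure the distance of $\mu$ from a $k$-plane. By \eqref{e:gauge}, the excess is at most a multiple of the $\mu$-average of $w$. We cancel it by inserting the weight $e^{-CJ(x,r)}$ in the integral. Since $J$ is bounded, this changes the density only by a bounded factor. In particular $J$ need not be small, and this is why no induction on the frequency drop occurs.

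\begin{remark}
It matters that \eqref{e:gauge} holds for distant points too. If it were required only for $|x-y|\leq r$, the infinite set $\{2^{-j}e_1:j\geq1\}$ would satisfy it with $k=0$ and $w(x,r)=81\min\{|x|/r,r/|x|\}^2$, and Theorem \ref{t:packing} would fail.
\end{remark}

Several ingredients have clear precedents. Theorem \ref{t:gauge} is a pointwise relative of the $L^2$-best approximation estimates of \cite{NV} and \cite[Proposition 5.3]{DMSV}. Its two lemmas are variants of \cite[Proposition 4.3]{DMSV} and of the compactness step in \cite[Section 5]{DMSV}. Because we work modulo multiples of $|u|$, we do not need the comparison of frequencies at different points \cite[Theorem 4.2]{DMSV}, which is the central estimate of that paper. Gaussian moments of measures are a basic tool of Preiss \cite{Pre} (see also \cite{Pig}), and the supremum of the Gaussian density over centers and scales is the entropy of Colding and Minicozzi \cite{CM}. Volumes of simplices are used to bound mean flatness in \cite{LW}. The first step of Section \ref{s:rect} adapts the argument of Marstrand and Mattila on projections of flat unrectifiable sets \cite[Chapter 16]{Mat}. The idea of detecting rectifiability by comparing packings with coverings appears in \cite{ST}.

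\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s:freq} recalls the identities for the frequency and the resulting growth bounds.
\item Section \ref{s:pinch} proves Theorem \ref{t:gauge}.
\item Section \ref{s:moment} proves the bound on $\lambda_1+\dots+\lambda_m$ described above.
\item Section \ref{s:packing} proves Theorem \ref{t:packing} by the maximum principle.
\item Section \ref{s:rect} obtains Theorem \ref{t:rect} by applying Theorem \ref{t:packing} to linear images of $E$.
\end{itemize}

\section{Frequency function and basic identities}\label{s:freq}

Assumption \ref{a:u} is in force in this section and the next. The material of this section is standard.

\subsection{First variations}
Fix the center $x$, and let $\partial_\nu$ be the radial derivative. By \cite[Proposition 3.2 and the proof of Theorem 3.15]{DS}, the functions $D$ and $H$ are locally absolutely continuous in the radius $t$, and for a.e.\ $t$
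\begin{equation}\label{e:variations}
\begin{gathered}
D=\int_{\partial B_t(x)}\sum_iu_i\cdot\partial_\nu u_i,\qquad H'=\frac{m-1}tH+2D,\\
D'=\frac{m-2}tD+2\int_{\partial B_t(x)}\sum_i|\partial_\nu u_i|^2.
\end{gathered}
\end{equation}
It follows that $\frac t2HI'=t^2\int_{\partial B_t(x)}\sum_i|\partial_\nu u_i|^2-I^2H$. Expanding the square, we get for every $\alpha\in\R$
\begin{equation}\label{e:square}
\int_{\partial B_t(x)}\sum_i|t\,\partial_\nu u_i-\alpha u_i|^2=H\Big(\frac t2I'+(I-\alpha)^2\Big).
\end{equation}
The choice $\alpha=I$ shows that $I'\geq0$. Since $tH'/H=m-1+2I$, we have for $0<a\leq b$
\begin{equation}\label{e:growth}
(b/a)^{m-1+2I(x,a)}\leq\frac{H(x,b)}{H(x,a)}\leq(b/a)^{m-1+2I(x,b)}.
\end{equation}
In particular $H$ is nondecreasing in the radius.

\subsection{Elementary growth bounds}
Set $h(x,r):=\int_{B_r(x)}|u|^2$.

\begin{lemma}\label{l:doubling}
There is $q=q(m,\Lambda)$ such that, for all $x,y\in\overline B_1$ and $r>0$, we have $m+2I(x,6)\leq q$ and
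\begin{equation}\label{e:doubling}
sH(x,s)\leq q\,(2s/r)^q\,h(y,r)\qquad\text{whenever }\max\{r,|x-y|\}\leq s\leq3.
\end{equation}
\end{lemma}

\begin{proof}
We bound $H(x,a)$ by \eqref{e:growth} and integrate over $a\in(0,b)$. This gives
\[
h(x,b)\leq bH(x,b)\leq(m+2I(x,b))\,h(x,b).
\]
As $\partial_bh=H$, the second inequality implies $h(x,b)\leq(b/a)^{m+2I(x,b)}h(x,a)$ for $a\leq b$. Therefore
\[
4^{I(x,6)}H(x,6)\leq H(x,12)\leq h(x,13)\leq h(0,16)\leq16^{m+2\Lambda}h(0,1).
\]
Since $h(0,1)\leq h(x,6)\leq6H(x,6)$, the first claim follows. For the second,
\[
sH(x,s)\leq q\,h(x,s)\leq q\,h(y,2s)\leq q\,(2s/r)^qh(y,r).\qedhere
\]
\end{proof}

\section{Frequency pinching and approximating planes}\label{s:pinch}

We work with the scalar function $f:=|u|\in W^{1,2}$. It is positive a.e.\ by (A4), and $f\,\partial_vf=\sum_iu_i\cdot\partial_vu_i$ by the chain rule. The Cauchy--Schwarz inequality then gives, at a.e.\ point,
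\begin{equation}\label{e:scalar}
|v\cdot\nabla f-\alpha f|^2\leq\sum_i|\partial_vu_i-\alpha u_i|^2\qquad\text{for all }v\in\R^m,\ \alpha\in\R.
\end{equation}
Let $q$ be as in Lemma \ref{l:doubling} and set $p:=q+1$.

\subsection{Homogeneity and nondegeneracy}
The first lemma says that the pinching at $x$ controls, on any ball of radius $r$, how far $f$ is from being homogeneous about $x$.

\begin{lemma}\label{l:homog}
For $x,y\in\overline B_1$ and $0<r\leq1$,
\[
\min_{\alpha\in\R}\int_{B_r(y)}|(z-x)\cdot\nabla f(z)-\alpha f(z)|^2\,dz\leq C(m,\Lambda)\Big(1+\frac{|x-y|}r\Big)^pW(x,r)\,h(y,r).
\]
\end{lemma}

\begin{proof}
Let $s:=r+|x-y|\leq3$, so that $B_r(y)\subset B_s(x)$. Write $I(t)=I(x,t)$ and take $\alpha=I(s)$. Since $0\leq I\leq q$,
\[
\int_0^s(I(s)-I(t))^2\,dt\leq q\int_0^s(I(s)-I(t))\,dt=q\int_0^stI'(t)\,dt.
\]
By \eqref{e:scalar}, \eqref{e:square} and the monotonicity of $H$,
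\[
\int_{B_s(x)}|(z-x)\cdot\nabla f-\alpha f|^2\,dz\leq(q+1)\,sH(x,s)\int_0^s\frac ts\,I'(t)\,dt.
\]
For $t\leq s$ we have $\frac ts\leq\frac sr\min\{\frac tr,\frac rt\}$, so the last integral is at most $\frac srW(x,r)$. Now apply \eqref{e:doubling}.
\end{proof}

The second lemma is where the codimension two comes from.

\begin{lemma}\label{l:nondeg}
There is $c=c(m,n,Q,\Lambda)>0$ with the following property. If $y\in Z$ and $0<r\leq1$, every $(m-1)$-dimensional linear subspace of $\R^m$ contains a unit vector $v$ such that
\[
\min_{\beta\in\R}\int_{B_r(y)}|\partial_vf-\beta f|^2\geq c\,r^{-2}h(y,r).
\]
\end{lemma}

\begin{proof}
Lemma \ref{l:doubling}, with $x=y$ and $s=2r$, gives $r^2D(y,2r)\leq C(m,\Lambda)h(y,r)$. Suppose that the claim fails. After translating, rescaling and normalizing, we find minimizers $u^j$ on $B_2$ with zero average such that, with $f_j:=|u^j|$,
\[
f_j(0)=0,\qquad\int_{B_1}f_j^2=1,\qquad\int_{B_2}|Du^j|^2\leq C.
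\]
We also find orthonormal vectors $v_{j,1},\dots,v_{j,m-1}$ and numbers $\beta_{j,l}$ with $v_{j,l}\cdot\nabla f_j-\beta_{j,l}f_j\to0$ in $L^2(B_1)$ for each $l$. The $\beta_{j,l}$ are bounded, because $|\nabla f_j|\leq|Du^j|$.

Pass to a subsequence along which $v_{j,l}\to v_l$, $\beta_{j,l}\to\beta_l$ and, by (A1), $u^j\to\bar u$ uniformly on $B_{3/2}$. By (A2), $\bar u$ is a minimizer on $B_1$, and it has zero average. The continuous function $\bar f:=|\bar u|$ satisfies $\bar f(0)=0$, $\int_{B_1}\bar f^2=1$ and $\partial_{v_l}\bar f=\beta_l\bar f$ in the sense of distributions in $B_1$. Thus $\bar f(z)\exp(-\sum_l\beta_l\,v_l\cdot z)$ has zero derivative in each direction $v_l$. It follows that $\bar f$ vanishes on the $(m-1)$-dimensional disk $B_1\cap\operatorname{span}\{v_1,\dots,v_{m-1}\}$. This contradicts (A4).
\end{proof}

\subsection{Proof of Theorem \ref{t:gauge}}
We have $\int_0^3\partial_tI(x,t)\,dt\leq q$ and $\int_0^\infty\min\{\frac tr,\frac rt\}\frac{dr}r=2$. Hence $\int_0^1W(x,r)\frac{dr}r\leq2q$, and $W(x,r)\to0$ as $r\downarrow0$ by dominated convergence. An integration by parts gives
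\[
W(x,r)=\frac r3I(x,3)-\frac1r\int_0^rI(x,t)\,dt+r\int_r^3I(x,t)\,\frac{dt}{t^2}.
\]
Since $I$ is bounded and continuous on $\overline B_1\times(0,3]$, the function $W$ is continuous.

It remains to find the planes. Fix $y\in Z$ and $r\leq1$. Let $\|\cdot\|$ be the norm of $L^2(B_r(y))$, and let $T$ be the orthogonal projection of this space onto $f^\perp$. For $x,v\in\R^m$ set
\[
e(x):=\frac{\|T((z-x)\cdot\nabla f)\|^2}{\|f\|^2},\qquad b(v):=\frac{\|T(\partial_vf)\|^2}{\|f\|^2},
\]
where $z$ is the variable in $B_r(y)$. Then $e$ is a nonnegative quadratic polynomial whose quadratic part is $b$. It therefore has a minimum point $x_*$, and $e(x)=e(x_*)+b(x-x_*)$.

Let $b_1\leq\dots\leq b_m$ be the eigenvalues of $b$. Lemma \ref{l:nondeg}, applied to the span of the first $m-1$ eigenvectors, gives $b_{m-1}\geq cr^{-2}$. Let $L_{y,r}$ be the plane through $x_*$ spanned by the first $m-2$ eigenvectors. For every $x\in Z$, Lemma \ref{l:homog} yields
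\[
c\,r^{-2}\dist(x,L_{y,r})^2\leq b(x-x_*)\leq e(x)\leq C\Big(1+\frac{|x-y|}r\Big)^pW(x,r).
\]
This is \eqref{e:gauge}. \qed

\section{A second moment estimate}\label{s:moment}

From now on $k\in\{0,\dots,m-1\}$ and $p\geq0$ are arbitrary.

\begin{proposition}\label{p:moment}
There is $A=A(m,p)>0$ with the following property. Let $\mu$ be a probability measure on a finite set $X\subset\R^m$, and let $g:X\to(0,\infty)$. Assume that
\begin{itemize}
\item[(a)] $\int e^{v\cdot x}\,d\mu(x)\leq e^{|v|^2/2}$ whenever $|v|\leq1$;
\item[(b)] for each $y\in X$ there is an affine $k$-plane $L_y$ such that $\dist(x,L_y)^2\leq(1+|x-y|)^pg(x)$ for all $x\in X$.
\end{itemize}
Then
\[
\int|x|^2\,d\mu\leq k+A\int g\,d\mu.
\]
\end{proposition}

\begin{proof}
The positive constants $c,C$ depend only on $m$ and $p$. Put $\bar g:=\int g\,d\mu$.

\medskip
\noindent{\bf Step 1. Eigenvalues.}
Taking $v=\pm e_1,\dots,\pm e_m$ in (a), we see that $\int|x|^\ell\,d\mu$ is bounded in terms of $m$ and $\ell$, for every $\ell\geq0$. Expanding (a) to second order at $v=0$, we see that $\int x\,d\mu=0$ and that the eigenvalues of $\int x\otimes x\,d\mu$ satisfy
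\[
\lambda_0:=1\geq\lambda_1\geq\dots\geq\lambda_m\geq0.
\]
We have $\int|x|^2d\mu=\lambda_1+\dots+\lambda_m$. If $\lambda_k<\frac1m$, then $k\geq1$ and this sum is at most $k-1+\frac{m-k+1}m\leq k$, so we are done. We may thus assume $\lambda_k\geq\frac1m$. The sum is at most $k+m\lambda_{k+1}$, so it suffices to prove $\lambda_{k+1}\leq C\bar g$.

Write $\hat x:=(1,x)\in\R^{m+1}$. The matrix $\int\hat x\otimes\hat x\,d\mu$ has eigenvalues $\lambda_0,\dots,\lambda_m$. If $S\subset\R^{m+1}$ is a linear subspace of dimension $j\leq m$, then $S^\perp$ contains a unit vector in the span of the first $j+1$ eigenvectors. Hence
\begin{equation}\label{e:minmax}
\int\dist(\hat x,S)^2\,d\mu(x)\geq\lambda_j.
\end{equation}

\noindent{\bf Step 2. Choice of $k+1$ points.}
Let $\dim S\leq k$. The integral in \eqref{e:minmax} is then at least $\frac1m$, while $\int(|\hat x|^4+g/\bar g)\,d\mu\leq C$. So some $x\in X$ satisfies
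\[
c\,\big(|\hat x|^4+g(x)/\bar g\big)\leq\dist(\hat x,S)^2\leq|\hat x|^2.
\]
These inequalities force $|\hat x|\leq C$, $g(x)\leq C\bar g$ and $\dist(\hat x,S)^2\geq c$. We use this $k+1$ times, each time taking for $S$ the span of the vectors already chosen. We obtain $x_0,\dots,x_k\in X$ with
\begin{equation}\label{e:points}
|\hat x_j|\leq C,\qquad g(x_j)\leq C\bar g,\qquad|\hat x_0\wedge\dots\wedge\hat x_k|\geq c.
\end{equation}

\noindent{\bf Step 3. Conclusion.}
If $P\subset\R^{m+1}$ is a linear subspace of dimension $k+1$, then any $k+2$ vectors satisfy
\begin{equation}\label{e:wedge}
|a_0\wedge\dots\wedge a_{k+1}|\leq\sum_j\dist(a_j,P)\prod_{l\neq j}|a_l|.
\end{equation}
To see this, replace the $a_j$ one at a time by their projections on $P$, and note that the wedge product of all the projections is zero.

Let $S$ be the span of $\hat x_0,\dots,\hat x_k$. Given $y\in X$, let $P$ be the span of $\{\hat x:x\in L_y\}$, so that $\dist(\hat x,P)\leq\dist(x,L_y)$ for every $x$. By \eqref{e:points}, \eqref{e:wedge} and (b),
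\begin{align*}
c\,\dist(\hat y,S)\leq|\hat x_0\wedge\dots\wedge\hat x_k\wedge\hat y|
&\leq C\dist(y,L_y)+C|\hat y|\sum_{j=0}^k\dist(x_j,L_y)\\
&\leq Cg(y)^{1/2}+C|\hat y|^{1+p/2}\,\bar g^{1/2}.
\end{align*}
We square and integrate in $y$. By \eqref{e:minmax} and the bound on the moments of $\mu$, we get $\lambda_{k+1}\leq C\bar g$.
\end{proof}

\section{Packing estimate}\label{s:packing}

\begin{proof}[Proof of Theorem \ref{t:packing}]
We may assume that $a=0$, that $R=1$ and that the family of balls is finite and nonempty. Replacing $w(x,r)$ by $w(x,r)+r$ and $M$ by $M+1$, we may also assume $w>0$. With $A$ as in Proposition \ref{p:moment}, define on $\R^m\times(0,1]$
\[
\theta_i(z,r):=\Big(\frac{r_i}r\Big)^k\exp\Big(-\frac{|x_i-z|^2}{2r^2}-2AJ(x_i,r)\Big),\qquad\Theta:=\sum_i\theta_i.
\]
Since $\sum_ir_i^k\leq e^{1/2+2AM}\,\Theta(0,1)$, it suffices to bound $\Theta(0,1)$.

\medskip
\noindent{\bf Step 1. The domain.}
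Choose $\delta=\delta(m,p,M)\in(0,\frac14]$ such that
\[
t^{-k}\exp\Big(2AM-\frac{t^{-2}-1}{32}\Big)\leq\frac12\qquad\text{for all }0<t\leq\delta.
\]
Taking $t=r/\rho$, we see that for every $j$ and every $\rho\leq1$
\begin{equation}\label{e:tail}
\theta_j(z,r)\leq\tfrac12\,\theta_j(z,\rho)\qquad\text{if }r\leq\delta\rho\text{ and }|z-x_j|\geq\rho/4.
\end{equation}
We remove a small cylinder around each point $(x_i,0)$ and set
\[
\cU:=\big(\R^m\times(0,1]\big)\setminus\bigcup_i\big(B_{r_i/4}(x_i)\times(0,\delta r_i)\big).
\]
This set is relatively closed in $\R^m\times(0,1]$ and contains the point $(0,1)$. On $\cU$ the positive function $\Theta$ tends to zero uniformly as $r\downarrow0$ and as $|z|\to\infty$. So it attains its maximum over $\cU$ at some point, which we denote from now on by $(z,r)$.

\medskip
\noindent{\bf Step 2. The maximum principle.}
We claim that there is an index $i$ with
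\begin{equation}\label{e:near}
r\leq\delta r_i\qquad\text{and}\qquad|z-x_i|\leq r_i/2.
\end{equation}
Suppose not. Then for each $i$, either $r>\delta r_i$, or else $r\leq r_i/4$ and $|z-x_i|>r_i/2$. Hence $\cU$ contains $(z+rv,r)$ for all $|v|\leq1$, and it contains $(z,r')$ for all $r'<r$ close to $r$. The second fact implies $\partial_r\Theta(z,r)\geq0$, with the derivative taken from the left if $r=1$.

Let $\mu$ be the probability measure which gives mass $\theta_i(z,r)/\Theta(z,r)$ to the point $\xi_i:=(x_i-z)/r$, and let $g(\xi_i):=w(x_i,r)$. For $|v|\leq1$,
\[
e^{-|v|^2/2}\int e^{v\cdot\xi}\,d\mu(\xi)=\frac{\Theta(z+rv,r)}{\Theta(z,r)}\leq1.
\]
This is hypothesis (a) of Proposition \ref{p:moment}. Hypothesis (b) holds by \eqref{e:gauge}, with the planes $(L_{x_i,r}-z)/r$. Therefore
\[
0\leq\frac{r\,\partial_r\Theta(z,r)}{\Theta(z,r)}=\int\big(|\xi|^2-k-2Ag(\xi)\big)\,d\mu(\xi)\leq-A\int g\,d\mu<0.
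\]
This contradiction proves the claim.

\medskip
\noindent{\bf Step 3. The value of the maximum.}
Let $i$ be as in \eqref{e:near}. The point $z$ lies in $B_{r_i}(x_i)$, hence in no other ball of the family, and so $(z,r_i)\in\cU$. For $j\neq i$ we have $|z-x_j|\geq r_i/2$, so \eqref{e:tail} applies with $\rho=r_i$. If $r<\delta r_i$ it applies to $j=i$ as well, because $(z,r)\in\cU$. If $r=\delta r_i$, we have instead $\theta_i(z,r)\leq\delta^{-k}$. In both cases
\[
\Theta(z,r)\leq\delta^{-k}+\tfrac12\Theta(z,r_i)\leq\delta^{-k}+\tfrac12\Theta(z,r).
\]
Thus $\Theta(0,1)\leq\Theta(z,r)\leq2\delta^{-k}$.
\end{proof}

\section{Rectifiability}\label{s:rect}

We compress a purely unrectifiable piece of $E$ towards each coordinate $k$-plane. All the images have small Hausdorff measure, and so by Theorem \ref{t:packing} they contain few separated points. On the other hand, the piece is flat at small scales, so a fixed fraction of any separated subset stays separated in one of the images. Hence the piece itself has small measure.

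\begin{proof}[Proof of Theorem \ref{t:rect}]
We may assume $R=1$. By \eqref{e:count} we have $\cH^k(E)<\infty$, which settles the case $k=0$. Let $k\geq1$ and suppose that $E$ is not countably $k$-rectifiable. Then $E$ has a Borel subset $F$ with $\cH^k(F)>0$ which is purely unrectifiable, that is, it meets every Lipschitz image of a subset of $\R^k$ in an $\cH^k$-null set \cite[Theorem 15.6]{Mat}.

We apply Egorov's theorem to the Borel functions $\sup_{t\leq1/j}w(\cdot,t)+J(\cdot,1/j)$, and then use inner regularity. This lets us assume that $F$ is compact and that
\begin{equation}\label{e:egorov}
w(\cdot,r)\to0\quad\text{and}\quad J(\cdot,r)\to0\qquad\text{uniformly on $F$ as $r\downarrow0$.}
\end{equation}
Let $V_{y,r}$ be the linear subspace parallel to $L_{y,r}$. By \eqref{e:gauge}, used for both $x$ and $y$, there is a function $\omega$ with $\omega(r)\to0$ as $r\downarrow0$ such that
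\begin{equation}\label{e:flat}
\dist(x-y,V_{y,r})\leq\omega(r)\,r\qquad\text{for }x,y\in F\text{ with }|x-y|\leq r\leq1.
\end{equation}

Fix $\eps\in(0,1)$. The constants below depend only on $m,p,M$, and in particular not on $\eps$. For each orthogonal projection $\pi$ onto a coordinate $k$-plane, set
\[
G=G_\pi:=\pi+\eps(\mathrm{Id}-\pi),\qquad\text{so that}\qquad\max\{\eps|v|,|\pi v|\}\leq|Gv|\leq|v|.
\]

\medskip
\noindent{\bf Step 1. Measure of the images.}
We show that
\begin{equation}\label{e:small}
\cH^k(GF)\leq C\eps.
\end{equation}
Let $F_j$ be the set of $y\in F$ such that $|\pi(x-y)|\geq\eps|x-y|$ for all $x\in F\cap B_{1/j}(y)$. On any subset of $F_j$ of diameter less than $1/j$, the map $\pi$ has a Lipschitz inverse. Hence $\cH^k(F_j)=0$, and it suffices to estimate the image of $F':=F\setminus\bigcup_jF_j$.

Take $\tau\in(0,\frac15)$ so small that $\omega\leq\eps/10$ on $(0,5\tau]$. For each $y\in F'$ there is $x\in F$ such that $r=r_y:=|x-y|$ lies in $(0,\tau)$ and $|\pi(x-y)|<\eps r$. In particular $|G(x-y)|\leq2\eps r$. Let $v$ be the projection of $x-y$ on $V:=V_{y,5r}$. By \eqref{e:flat} we have $|x-y-v|\leq\eps r/2$, so
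\[
|v|\geq r/2\qquad\text{and}\qquad|Gv|\leq3\eps r\leq6\eps|v|.
\]
Now let $x'\in F\cap\overline B_{5r}(y)$, and decompose $x'-y$ along $V\cap v^\perp$, $\R v$ and $V^\perp$. The last two components have images under $G$ of length at most $30\eps r$ and, by \eqref{e:flat}, $\eps r/2$. So $G(F\cap\overline B_{5r}(y))$ lies within distance $31\eps r$ of a $(k-1)$-dimensional disk of radius $5r$. It can therefore be covered by $C\eps^{1-k}$ balls of radius $\eps r$.

By the $5r$-covering lemma \cite[Theorem 2.1]{Mat}, among the balls $\overline B_{r_y}(y)$ there are countably many disjoint ones $\overline B_{r_i}(y_i)$ with $F'\subset\bigcup_i\overline B_{5r_i}(y_i)$. Theorem \ref{t:packing} gives
\[
\cH^k_{2\tau}(GF')\leq C\sum_i\eps^{1-k}(\eps r_i)^k=C\eps\sum_ir_i^k\leq C\eps.
\]
Letting $\tau\downarrow0$ proves \eqref{e:small}.

\medskip
\noindent{\bf Step 2. Separated subsets of the images.}
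We show that
\begin{equation}\label{e:few}
s^kN(GF,s)\leq C\eps\qquad\text{for all sufficiently small }s.
\end{equation}
For $x,y\in F$,
\[
\dist(Gx,GL_{y,r})^2\leq\dist(x,L_{y,r})^2\leq r^2\Big(1+\frac{|Gx-Gy|}r\Big)^p\eps^{-p}w(x,r).
\]
Thus $\eps^{-p}w(G^{-1}\cdot,\cdot)$ is a $(k,p)$-gauge for $GF$. By \eqref{e:egorov} there is $\rho\in(0,1]$ such that $\eps^{-p}J(\cdot,\rho)\leq1$ on $F$. By \eqref{e:small}, the compact set $GF$ is covered by finitely many balls $B_{\rho_l}(a_l)$ with $\rho_l\leq\rho$ and $\sum_l\rho_l^k\leq C\eps$. Each set $GF\cap B_{\rho_l}(a_l)$ satisfies the hypotheses of Theorem \ref{t:packing} with $R=\rho_l$ and $M=1$. So for $s\leq\min_l\rho_l$ the bound \eqref{e:count} gives $s^kN(GF,s)\leq C(m,p)\sum_l\rho_l^k$, which proves \eqref{e:few}.

\medskip
\noindent{\bf Step 3. Separated subsets of $F$.}
Set $\kappa:=\frac12\binom mk^{-1/2}$. For every $k$-dimensional subspace $V$ there is a coordinate projection $\pi$ with
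\begin{equation}\label{e:binet}
|\pi v|\geq2\kappa|v|\qquad\text{for all }v\in V.
\end{equation}
Indeed, by the Cauchy--Binet formula the squares of the Jacobians of the maps $\pi|_V$ add up to $1$, and all their singular values are at most $1$.

Let $s\leq\eps$ be so small that $\omega(s/\eps)\leq\kappa\eps/2$, and let $Y\subset F$ be $s$-separated. Then $Y=\bigcup_\pi Y_\pi$, where $Y_\pi$ consists of the $y\in Y$ for which \eqref{e:binet} holds with $V=V_{y,s/\eps}$. Take distinct $x,y\in Y_\pi$. If $|x-y|\geq s/\eps$, then $|G_\pi(x-y)|\geq s$. Otherwise \eqref{e:flat} provides $v\in V_{y,s/\eps}$ with $|x-y-v|\leq\kappa s/2$, and
\[
|G_\pi(x-y)|\geq|\pi(x-y)|\geq2\kappa\Big(s-\frac{\kappa s}2\Big)-\frac{\kappa s}2\geq\kappa s.
\]
So $G_\pi Y_\pi$ is $\kappa s$-separated. By \eqref{e:few}, for all sufficiently small $s$,
\[
N(F,s)\leq\sum_\pi N(G_\pi F,\kappa s)\leq C\eps\,s^{-k}.
\]
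It follows that $\cH^k(F)\leq C\eps$. Since $\eps$ is arbitrary, this contradicts $\cH^k(F)>0$.
\end{proof}

\end{document}
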